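# The symmetrized determinant is a determinant of derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok's theorem says that the symmetrized determinant of an $n\times n$ matrix over an associative algebra of fixed dimension $r$ can be computed in $O(n^{r+3})$ arithmetic operations. We give a half-page proof using only the product rule, Gaussian elimination and interpolation. It yields the better bound $O(n^{r+2})$. As a separate application, we disprove Barvinok's conjecture that the associated permanent estimators are asymptotically exact.

## 1. Introduction

Let $\mathcal A$ be an associative algebra, not necessarily unital, over a field $\mathbb F$ of characteristic $0$. It is given by its structure constants in a basis $e_1,\dots,e_r$. Write

$$S(y_1,\dots,y_n)=\frac1{n!}\sum_{\sigma\in S_n}y_{\sigma(1)}\cdots y_{\sigma(n)}$$

for the average of a product over all orders. The *symmetrized determinant* of an $n\times n$ matrix $A=(a_{ij})$ over $\mathcal A$ is

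$$\operatorname{sdet}A=\sum_{\pi\in S_n}(\operatorname{sgn}\pi)\,S(a_{1\pi(1)},\dots,a_{n\pi(n)}).\tag{1}$$

This is Definition 3.1 of Barvinok [1], with $\tau=\pi\sigma$ in his double sum.

### Previous results

The main theorem of [1], Theorem 3.6, states that for fixed $r$ one can compute $\operatorname{sdet}A$ in $O(n^{r+3})$ arithmetic operations. Its proof has three ingredients:

- an expansion of $\operatorname{sdet}A$ in mixed discriminants (Theorem 3.2);
- an inclusion–exclusion formula for mixed discriminants with repeated arguments (Lemma 2.3);
- a recurrence for sums of words in the $e_s$ (Lemma 3.4).

I know of no other proof and no better bound. Agarwal, Bläser and Gupta [2] quote this bound and this method in 2026. Some restriction on $r$ is needed, since the problem is #P-hard for suitable algebras of polynomial dimension [2, 3].

Barvinok also showed that $\operatorname{sdet}$ gives unbiased estimators of the permanent [1, Theorem 4.3]. He conjectured that they become asymptotically exact over large matrix algebras. Moore and Russell [4] disproved a stronger second-moment conjecture, but left his conjecture open.

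### What is new

**Section 2 is the entire proof of the main theorem.** It uses none of the three ingredients above and saves a factor of $n$. The idea is to replace each entry of $A$ by the derivative in its direction. Derivatives commute, so their determinant is an ordinary one.

The tools are classical. Identity (3) below is polarization, familiar from Weyl ordering and the Poincaré–Birkhoff–Witt symmetrization map. The expression $f(\partial)g$ is the apolar pairing. Brand and Pratt [5] used it to pair a determinant with the trace of a matrix power, in order to detect cycles in graphs. The contribution here is the use of these tools to prove Barvinok's theorem.

Section 3 reproves unbiasedness for completeness. Section 4 gives a new application, the disproof of the conjecture. Neither is needed for Section 2.

## 2. The main theorem

Write $A=A_1e_1+\dots+A_re_r$, where the $A_s$ are matrices over $\mathbb F$. Let $t_1,\dots,t_r$ be commuting scalar variables. For $k\in\mathbb Z_{\ge0}^r$ put $t^k=\prod t_s^{k_s}$, $k!=\prod k_s!$ and $|k|=\sum k_s$. Define two homogeneous polynomials of degree $n$, with coefficients $f_k\in\mathbb F$ and $g_k\in\mathcal A$:

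$$f(t)=\det(t_1A_1+\dots+t_rA_r)=\sum_{|k|=n}f_kt^k,$$

$$g(t)=(t_1e_1+\dots+t_re_r)^n=\sum_{|k|=n}g_kt^k.$$

**Theorem 1.** *We have*

$$\operatorname{sdet}A=\frac1{n!}\sum_{|k|=n}k!\,f_k\,g_k.\tag{2}$$

*For fixed $r$, this can be computed in $O(n^{r+2})$ arithmetic operations in $\mathbb F$.*

**Proof.** Put $x=\sum_s t_se_s$ and $\partial_s=\partial/\partial t_s$. For $y=\sum_s\lambda_se_s\in\mathcal A$ let $D_y=\sum_s\lambda_s\partial_s$, so that $D_yx=y$.

Apply $n$ such derivatives to the product $g=x\cdot x\cdots x$. By the product rule, each derivative falls on one of the $n$ factors. A factor differentiated twice vanishes, so the surviving terms match the derivatives bijectively with the factors:

$$D_{y_1}\cdots D_{y_n}\,g=n!\,S(y_1,\dots,y_n).\tag{3}$$

The operators $D_{a_{ij}}$ commute, and they are the entries of the matrix $\sum_sA_s\partial_s$. Substituting (3) into (1) therefore gives

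$$n!\operatorname{sdet}A=\det\bigl(D_{a_{ij}}\bigr)\,g=f(\partial_1,\dots,\partial_r)\,g=\sum_{|k|=n}k!\,f_kg_k.$$

The last step holds because, for $|k|=|l|$, the derivative $\partial^kt^l$ is $k!$ if $k=l$ and $0$ otherwise. This proves (2).

We find the coefficients of both $f$ and $g$ by interpolation. By homogeneity we may set $t_r=1$.

1. Evaluate $f$ and $g$ on the grid $\{0,\dots,n\}^{r-1}$. Each point needs one scalar determinant, costing $O(n^3)$, and one $n$th power in $\mathcal A$, costing $O(n)$.
2. Invert the Vandermonde matrix of the nodes $0,\dots,n$, at cost $O(n^3)$. Apply the inverse along each of the $r-1$ axes of the grid in turn. This converts values into coefficients, at cost $O(n)$ per grid point.
3. Add up the $O(n^{r-1})$ terms of (2).

The total cost is $O(n^{r-1}\cdot n^3)=O(n^{r+2})$. ∎

**Remarks.**

(a) The proof of (2) needs only that the $e_s$ span $\mathcal A$. It thus also proves Barvinok's Theorem 3.2. In his notation $g_k=u(k_1,\dots,k_r)$, and by the chain rule $k!f_k/n!$ is the mixed discriminant with $k_s$ copies of each $A_s$.

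(b) The proof also fills a gap in the operation count of [1]. Algorithm 3.5 there evaluates a separate inclusion–exclusion sum for every $k$. These sums have $\binom{n+2r-1}{2r-1}$ terms in total, which is not $O(n^{r+3})$ for $r\ge5$. So work must be shared between different $k$, even if all determinants are stored. Interpolation does this automatically.

## 3. Unbiasedness

Let $\mathbb F=\mathbb R$. Give $\mathcal A$ a positive semidefinite symmetric bilinear form $\langle\cdot,\cdot\rangle$, and put $\|y\|^2=\langle y,y\rangle$. Let $X_{ij}$ be independent, identically distributed random elements of $\mathcal A$ with mean zero. Put

$$Z=S(X_{11},\dots,X_{nn}),\qquad c_n=\mathbf E\|Z\|^2,$$

and assume $c_n<\infty$. The next proof is the Godsil–Gutman argument used in [1], with the terms grouped as in (1).

**Theorem 2** (Barvinok). *If $A=(a_{ij})$ is a nonnegative real matrix and $B=(\sqrt{a_{ij}}\,X_{ij})$, then $\mathbf E\|\operatorname{sdet}B\|^2=c_n\operatorname{per}A$.*

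**Proof.** Each $Z_\pi=S(X_{1\pi(1)},\dots,X_{n\pi(n)})$ is distributed as $Z$. If $\pi(i)\ne\rho(i)$, then $\langle Z_\pi,Z_\rho\rangle$ is linear in $X_{i\pi(i)}$. It is integrable by Cauchy–Schwarz, so it has mean zero. Now apply Pythagoras' theorem to

$$\operatorname{sdet}B=\sum_\pi(\operatorname{sgn}\pi)\Bigl(\prod_ia_{i\pi(i)}\Bigr)^{1/2}Z_\pi.\qquad∎$$

## 4. Application: the estimators are not asymptotically exact

Barvinok's estimator of $\operatorname{per}A$ is

$$\alpha=\|\operatorname{sdet}B\|^2/\|Z\|^2,$$

where the $X_{ij}$ are standard Gaussian $d\times d$ matrices [1, Section 5.1]. The upper half of his conjecture asserts that there are constants $\kappa_d\to1$ with the following property. For fixed $d$ and $\varepsilon>0$, and uniformly in $A$,

$$\mathbf P\{\alpha\le(\kappa_d+\varepsilon)^n\operatorname{per}A\}\to1\qquad(n\to\infty).$$

We show that this forces $\kappa_d\ge e^\gamma=1.781\ldots$ for every $d$, where $\gamma$ is Euler's constant. The key is that (2) is an inner product, so Cauchy–Schwarz separates the randomness, which lies in $f$, from the multiplication of $\mathcal A$, which lies in $g$.

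**Theorem 3.** *Fix a nonzero finite-dimensional unital real associative algebra with a positive definite scalar product. Let $X=(X_{ij})$ have independent standard Gaussian entries. For every $\varepsilon>0$, with probability tending to $1$ as $n\to\infty$,*

$$\text{(a)}\quad 0<\|Z\|^2\le e^{-(\gamma-\varepsilon)n}c_n,\qquad\qquad\text{(b)}\quad\|\operatorname{sdet}X\|^2\ge e^{-\varepsilon n}c_n\,n!.$$

*Hence, for the all-ones matrix $A$, we have $\alpha\ge e^{(\gamma-2\varepsilon)n}\operatorname{per}A$ with probability tending to $1$.*

Viewing complex matrices as a real algebra, we also disprove the complex version [4, Conjecture 1]. Dividing by the exact constant $c_n$ instead of $\|Z\|^2$ does not help: by (a), that estimator is exponentially too small on the identity matrix.

The estimate in (a) is close in spirit to the analysis of products of random linear forms in [6]. The row-by-row conditioning in (b) follows [7]. Below, the basis $e_1,\dots,e_r$ is orthonormal, and $\eta_1,\eta_2,\dots$ are independent standard real Gaussians.

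**Proof of (a).** Let $\xi_i\in\mathbb R^r$ be the coordinate vector of $X_{ii}$. Apply (2) to $\operatorname{diag}(X_{11},\dots,X_{nn})$. Its symmetrized determinant is $Z$, and $f(t)=\prod_i(\xi_i\cdot t)$. Introduce the Bombieri norms

$$[f]^2=\sum_k\frac{k!}{n!}f_k^2,\qquad[g]^2=\sum_k\frac{k!}{n!}\|g_k\|^2.$$

The monomials $\xi_{1s_1}\cdots\xi_{ns_n}$ are orthonormal, so $\mathbf Ef_kf_l=\delta_{kl}\,n!/k!$. Hence (2) gives $c_n=[g]^2$. This is positive because $g$ takes the value $1\in\mathcal A$. Thus $Z$ is a nonzero polynomial in the $\xi_i$, and $Z\ne0$ almost surely. Cauchy–Schwarz in (2) gives

$$\|Z\|^2\le[f]^2[g]^2=c_n[f]^2.\tag{4}$$

Let $dz$ be the uniform probability measure on the unit sphere of $\mathbb C^r$, and let $N=\binom{n+r-1}{n}$. For $|k|=|l|=n$, the standard moment formula is $\int z^k\bar z^l\,dz=\delta_{kl}\,k!/(n!N)$. Therefore $[f]^2=N\int|f(z)|^2dz$. On the sphere we also have $|f(z)|\le[f]$, by Cauchy–Schwarz and the multinomial theorem. Together these give, for $0<p\le1$,

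$$[f]^{2p}\le N\int|f(z)|^{2p}\,dz.\tag{5}$$

For a fixed unit vector $z$, the quadratic form $|\xi_i\cdot z|^2$ is positive semidefinite, with trace $1$ and rank at most $2$. So it is distributed as $\lambda\eta_1^2+(1-\lambda)\eta_2^2$ for some $\lambda\in[0,1]$. Its $p$th moment is concave in $\lambda$ and symmetric about $1/2$. At $\lambda=1/2$ the variable is exponential with mean $1$. Hence the moment is always at most $\Gamma(1+p)$.

By (5) and independence, $\mathbf E[f]^{2p}\le N\,\Gamma(1+p)^n$. With $\theta=e^{-\gamma+\varepsilon}$, Markov's inequality gives

$$\mathbf P\{[f]^2>\theta^n\}\le N\bigl(\Gamma(1+p)/\theta^p\bigr)^n.$$

Since $\Gamma(1+p)^{1/p}\to e^{-\gamma}$ as $p\to0$, we can fix $p$ with $\Gamma(1+p)<\theta^p$. As $N$ is polynomial in $n$, the bound tends to $0$. Now (4) proves (a). ∎

**Proof of (b).** We first note a fact about an antisymmetric array $H(j_1,\dots,j_m)$ with indices in $\{1,\dots,n\}$ and values in a Euclidean space. Write $\|H\|^2$ for the sum of the squared norms of its entries. For $v\in\mathbb R^n$,

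$$\Bigl\|\sum_jv_jH(\cdot,\dots,\cdot,j)\Bigr\|^2\le\frac{\|v\|^2\|H\|^2}{m}.\tag{6}$$

Indeed, after an orthogonal change of coordinates, $v$ is a multiple of the first basis vector. A nonzero entry of $H$ has the index $1$ in at most one position, and the $m$ positions contribute equally to $\|H\|^2$.

Write $X_{ij}=\sum_sw_i(j,s)e_s$, so that $w_1,\dots,w_n$ are independent standard Gaussian vectors in $\mathbb R^{n\times r}$. By (1), $\operatorname{sdet}X$ is multilinear in the $w_i$, with coefficient array

$$T(j_1,s_1;\dots;j_n,s_n)=\operatorname{sgn}(j_1,\dots,j_n)\,S(e_{s_1},\dots,e_{s_n}).$$

Here the sign is $0$ if two of the $j$'s coincide.

Let $T_m$ be obtained by contracting the last $n-m$ index pairs of $T$ with $w_{m+1},\dots,w_n$. It is antisymmetric in $j_1,\dots,j_m$. Put $M_m=\|T_m\|^2$. Then $M_0=\|\operatorname{sdet}X\|^2$, and $M_n=\mathbf EM_0=c_nn!$ by Theorem 2.

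Condition on $w_{m+1},\dots,w_n$. Then $M_{m-1}$ is a positive semidefinite quadratic form in $w_m$ with trace $M_m$. In particular, by downward induction, all $M_m$ are almost surely positive.

Let $H_s$ be the slice $s_m=s$ of $T_m$, regarding $s_1,\dots,s_{m-1}$ as indexing the coordinates of its values. By the triangle inequality, (6) and Cauchy–Schwarz,

$$\sqrt{M_{m-1}}\le\frac1{\sqrt m}\sum_s\|w_m(\cdot,s)\|\,\|H_s\|\le\|w_m\|\sqrt{M_m/m}.$$

So $M_{m-1}/M_m$ is conditionally distributed as $\sum_l\lambda_l\eta_l^2$, where

$$0\le\lambda_l\le1/m,\qquad\sum_l\lambda_l=1.$$

Every vertex of this polytope has $m$ coordinates equal to $1/m$ and the others equal to $0$. Concavity of the logarithm therefore gives

$$\mathbf E\log(M_{m-1}/M_m)\ge\mathbf E\log(\chi_m^2/m).$$

The right side is finite for every $m\ge1$. For $m\ge3$, Jensen's inequality bounds it below by $-\log\mathbf E(m/\chi_m^2)=\log(1-2/m)$.

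Put $W=M_0/M_n$. Summing over $m$ gives $\mathbf E\log W\ge-2\log n-O(1)$, while $\mathbf EW=1$. Thus the nonnegative variable $W-1-\log W$ has mean $O(\log n)$. It exceeds $\varepsilon n-1$ whenever $W<e^{-\varepsilon n}$. By Markov's inequality, the probability of this event tends to $0$. ∎

For the all-ones matrix, $B=X$ and $\operatorname{per}A=n!$. Dividing (b) by (a) gives the last assertion of Theorem 3.
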